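\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Skein Modules of Seifert Manifolds and Eichler Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Kauffman bracket skein module over $\mathbb{Q}(A)$ of
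every closed oriented Seifert manifold with base $S^2$, for any number
of singular fibers. When the Euler number is not zero, we attach an
Eichler integral to each skein and show that it is a complete
invariant. In all cases the dimension is a weighted count of lattice
points plus a homological term. For Seifert homology spheres we use the
nearly modular property to prove that the Witten--Reshetikhin--Turaev
invariants distinguish all skeins.
\end{abstract}

\maketitle

\section{Introduction}

The Kauffman bracket skein module $\Sk(\M)$ of an oriented 3-manifold
$\M$~\cite{Prz,Tur} is the vector space over $\mathbb{Q}(A)$ generated by
isotopy classes of framed links, subject to
\begin{equation}\label{kauffman}
 L_\times=A\,L_0+A^{-1}L_\infty,\qquad
 L\sqcup\bigcirc=-(A^2+A^{-2})\,L .
\end{equation}
It has finite dimension when $\M$ is closed~\cite{GJS}, but the proof
gives no formula, and finding the dimension is a basic problem of skein
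theory. The answer is known for lens spaces~\cite{HP}, for the
quaternionic manifold and a family of prism manifolds~\cite{GH,Mro}, for
the product of a surface and a circle~\cite{GM,DW}, and for torus
bundles~\cite{Kin}.

The closest earlier work is that of Detcherry, Kalfagianni and
Sikora~\cite{DKS}. For Seifert manifolds with three singular fibers and
non-zero Euler number they show, under a coprimality hypothesis, that
the dimension is the number of $SL(2,\mathbb{C})$ characters. With four
or more singular fibers the character variety has positive dimension.
One then expects~\cite{GJS,GS} an answer in terms of the Floer
cohomology of Abouzaid and Manolescu~\cite{AM}. To our knowledge no
formula has been proved, even for $\Sigma(2,3,5,7)$.

In this paper we solve the problem for all Seifert manifolds $\M$ with
base $S^2$. Let $p_1,\dots,p_n\ge1$ be the multiplicities of the fibers.
We allow $p_j=1$, so we may assume $n\ge3$. Put
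\[
 \mathcal{P}=\{\vec\ell\in\Z^n : 0\le\ell_j\le p_j,\
 \ell_1\equiv\dots\equiv\ell_n \bmod 2\},\qquad
 m(\vec\ell)=\#\{j: 0<\ell_j<p_j\}.
\]
We shall prove that
\begin{equation}\label{main}
 \dim\Sk(\M)=\#\bigl(\Tors H_1(\M;\Z)/\pm1\bigr)
 +\sum_{\substack{\vec\ell\in\mathcal{P}\\ m(\vec\ell)\ge3}}
 \Bigl(\bigl(m(\vec\ell)-3\bigr)\,2^{m(\vec\ell)-2}+1\Bigr).
\end{equation}
We also treat the question of Gilmer and Masbaum~\cite{GM} whether a
skein is determined by its Witten--Reshetikhin--Turaev (WRT)
evaluations. The answer is negative for some torus bundles~\cite{Kit}.
We show that for the SU(2) invariants it is positive for every Seifert
homology sphere.

Our starting point is a paper of Hikami~\cite{Hik}, which builds on
Refs.~\cite{LR,LZ}. He expands the rational function in the Gauss sum
for $\Sigma(p_1,p_2,p_3,p_4)$ into periodic sequences. This turns the
WRT invariant into a limiting value of Eichler integrals labelled by
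lattice points, and their nearly modular property gives the
asymptotics. See Ref.~\cite{AHL} for any number of fibers. We apply this
construction to all links in $\M$ at once. The linear relations among
the resulting Eichler integrals turn out to be exactly the skein
relations.

Section~\ref{sec:pre} collects facts on skeins and defines the rational
functions and Eichler integrals. In Section~\ref{sec:skein} we identify
the skein module and prove eq.~\eqref{main}. Section~\ref{sec:wrt}
concerns the WRT invariants. Examples are given in Section~\ref{sec:ex},
and Section~\ref{sec:dis} compares the result with Floer cohomology.

\section{Preliminaries}\label{sec:pre}

We extend scalars to $\K=\bigcup_{L\ge1}\mathbb{C}(A^{1/L})$, which does
not change dimensions. We write $\{x\}=x-x^{-1}$ and $P=\prod_jp_j$.

\subsection{Skeins on Tori}

Let $S$ be an oriented sphere with $n$ holes. Orient its boundary curves
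$c_j$ so that the holes are on their left. Then
\[
 \M=\X\cup V_1\cup\dots\cup V_n,\qquad \X=S\times S^1,
\]
with solid tori $V_j$. The fiber is denoted by $h$.

For an oriented simple closed curve $\gamma\subset S$, let $\T_\gamma$
be the skein algebra of the thickened torus $\gamma\times S^1$. In a
product, the second factor is placed further to the left of $\gamma$.
By Frohman and Gelca~\cite{FG}, $\T_\gamma$ is the span of the elements
$E_u+E_{-u}$ in the algebra
\[
 E_uE_v=A^{\langle u,v\rangle}E_{u+v},\qquad
 u,v\in H_1(\gamma\times S^1).
\]
For primitive $u$, the element $E_u+E_{-u}$ is the simple curve of class
$u$. We direct $h$ so that $\langle\gamma,h\rangle=1$. This choice does
not depend on $\gamma$. For $f=\sum_k f_kZ^k$ we set
\[
 \gamma(d,k)=E_{d\gamma+kh}+E_{-d\gamma-kh},\qquad
 \gamma_d[f]=\sum_kf_k\,\gamma(d,k).
\]
Reversing $\gamma$ gives $\bar\gamma_d[f(Z)]=\gamma_d[f(Z^{-1})]$.

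Consider a solid torus with meridian $\mu$ and longitude $\lambda$,
where $\langle\mu,\lambda\rangle=1$. Let $v_a$ ($a\in\Z$) be formal
symbols. We identify the core colored by the $a$-dimensional
representation with $v_a-v_{-a}$. Then the boundary acts by~\cite{FG}
\begin{equation}\label{solid}
 E_{s\lambda+r\mu}\,v_a=(-1)^rA^{r(2a+s)}\,v_{a+s}.
\end{equation}

\subsection{Skeins in $S\times S^1$ and Dehn Filling}

The next relation comes from the arrow calculus of Ref.~\cite{MD}.
Relations of this kind are used to remove curves in Refs.~\cite{DW,AF}.

\begin{lemma}\label{planar}
Let $R\subset S$ be bounded by $\gamma,\beta_1,\dots,\beta_m$, and let
it lie on the left of $\gamma$ and on the right of each $\beta_i$. Let
$\beta[\,\cdot\,]$ be the linear map
$\prod_i U_i^{k_i}\mapsto\prod_i\beta_i(1,k_i)$. For every Laurent
polynomial $f$ we have in $\Sk(R\times S^1)$
\begin{equation}\label{merge}
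 \beta\Bigl[f(U_1,\dots,U_m)\prod_{i=1}^{m-1}(A-A^{-1}U_iU_{i+1})\Bigr]
 =\gamma_1\bigl[(AZ^2-A^{-1})^{m-1}f(Z,\dots,Z)\bigr].
\end{equation}
\end{lemma}

\begin{proof}
By merging the curves one at a time, it is enough to treat $m=2$. Take a
knot transverse to the fibers, and framed by them, which projects to a
figure eight around the two holes. Its two points over the double point
cut that fiber into two arcs. We can apply eq.~\eqref{kauffman} near
either arc, and the smoothings project to $\beta_1\cup\beta_2$ and to
$\gamma$.

When the lobes are oriented along $\beta_1$ and $\beta_2$, both run from
one of the two points to the other. In either smoothing, each lobe is
followed by the chosen arc. Changing the arc therefore adds one fiber to
each lobe, and it exchanges over and under. Hence for all $k,l$
\[
 A^{\epsilon}\beta_1(1,k)\beta_2(1,l)+A^{-\epsilon}\gamma(1,k+l)
 =A^{-\epsilon}\beta_1(1,k+1)\beta_2(1,l+1)+A^{\epsilon}\gamma(1,k+l+2)
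\]
with a fixed sign $\epsilon$.

To find $\epsilon$, put $k=l=0$ and fill $\beta_2$ with a disk, so that
$\beta_1$ becomes parallel to $\gamma$. By eq.~\eqref{solid},
$\beta_2(1,0)$ becomes a scalar and $\beta_2(1,1)$ becomes $-A^3h$. As
$h\cdot\gamma(1,1)=A^{-1}\gamma(1,2)+A\gamma(1,0)$, the coefficient of
$\gamma(1,2)$ gives $A^\epsilon=A^{2-\epsilon}$. So $\epsilon=1$, which
is the claim.
\end{proof}

We put $\T=\T_{c_1}\otimes\dots\otimes\T_{c_n}$. It acts on $\Sk(\X)$
from the right.

\begin{prop}\label{cyclic}
We have $\Sk(\X)=\emptyset\cdot\T$.
\end{prop}

\begin{proof}
Resolving crossings, we reduce to links with embedded projection to $S$.
Components over contractible curves lie in solid tori $D^2\times S^1$,
so they are polynomials in $h$. A fiber can be moved to the boundary of
its region. Thus $\Sk(\X)$ is spanned by products
$\prod_{\gamma\in\mathcal{C}}X_\gamma$ with $X_\gamma\in\T_\gamma$,
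where $\mathcal{C}\supset\{c_1,\dots,c_n\}$ is a family of disjoint,
non-contractible, mutually non-parallel curves.

Fix $\gamma\in\mathcal{C}$ other than the $c_j$. Let $W_d$ be the span
of those products in which $X_\gamma=\gamma(d',k)$ with $|d'|\le d$. For
$d\ge2$ we have
\[
 \gamma(d-1,0)\,\gamma_1[f(Z)]
 =\gamma_d[f(A^{d-1}Z)]+(\text{terms with } |d'|<d).
\]
Apply Lemma~\ref{planar} to the region on the left of $\gamma$, and
absorb the curves $\beta_i$ into the other factors. For every $d\ge1$ we
find that a product with $X_\gamma=\gamma_d[f]$ lies in $W_{d-1}$ when
$f$ is divisible by a certain power of $A^{2d}Z^2-1$. The region on the
right gives the same conclusion with $A^{2d}Z^{-2}-1$.

These two polynomials are coprime, so $W_d=W_{d-1}$. In $W_0$ the factor
$X_\gamma$ is a polynomial in $h$, which can be moved to another torus.
So $\gamma$ can be deleted from $\mathcal{C}$, and we conclude by
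induction.
\end{proof}

The following fact belongs to the study of the skein category of the
torus in Ref.~\cite{GJV}. We give a direct proof.

\begin{prop}\label{filling}
We have $\Sk(\M)=\Sk(\X)\otimes_{\T}\bigotimes_j\Sk(V_j)$.
\end{prop}

\begin{proof}
Let $\mathcal{E}$ be the skein algebra of $T^2\times[0,1]$ with two
marked points at each end. We put the points at $(0,0)$ and
$(\delta,\delta)$, and frame braids by the constant vector $(0,1)$. Let
$\mathcal{E}_0$ be the ideal spanned by the tangles that miss some level
torus. We claim that $1\in\mathcal{E}_0$.

Let $H$ be the half twist. Let $X_i$ and $X_i'$ move the $i$-th point
once in the directions $(1,0)$ and $(0,1)$. In the braid group of the
torus~\cite{Bir}, $X_2=H^{\pm1}X_1H^{\pm1}$ with equal signs, and the
commutator of $X_1$ and $X_2'$ is $H^{\pm2}$. Modulo $\mathcal{E}_0$ we
have $H=A^{\pm1}$, and so
\[
 X_2=A^{\pm2}X_1,\qquad X_1X_2'=A^{\pm2}X_2'X_1 .
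\]
The two strands separate two closed curves of direction $(1,0)$.
Resolving these curves against the $i$-th strand gives
$AX_i+A^{-1}X_i^{-1}$ and $A^{-1}X_i+AX_i^{-1}$. Adding them, we get
$X_1+X_1^{-1}=X_2+X_2^{-1}$. Hence $X_1^2$ is a scalar modulo
$\mathcal{E}_0$, and it commutes with $X_2'$. Since $A^4\ne1$ and braids
are invertible, $\mathcal{E}/\mathcal{E}_0=0$.

Write $1=\sum_i u_iu_i'$, where $u_i$ and $u_i'$ have end points only on
opposite ends. When a solid torus $V$ is glued to a boundary torus, the
map on skein modules is onto, and its kernel is spanned by handle
slides~\cite{Prz}. A handle slide has the form $L\,(a-a')$, where $L$ is
a tangle with two ends on the torus, and $a,a'$ are arcs in the collar
that are isotopic in $V$. It equals
$\sum_i(Lu_i)\cdot\bigl(u_i'(a-a')\bigr)$, and each $u_i'(a-a')$
annihilates the empty skein of $V$. So the handle slides already vanish
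in the tensor product with $\Sk(V)$. We apply this to each $V_j$.
\end{proof}

We recall the SU(2) theory~\cite{BHMV}. Its value $Z_N$ is defined at
$A=\ee^{\pi\ii/2N}$, and we read $A^x$ as $\ee^{\pi\ii x/2N}$. Any
identity of skeins over $\K$ specializes for all large $N$. The space of
a torus is the skein module of a solid torus modulo $v_{a+2N}=v_a$. For
$c_j\times S^1$, the dual space has the basis $b_1,\dots,b_{N-1}$ of
colored cores in the solid torus with meridian $h$ and longitude $c_j$.
With $b_{-k}=b_{2N-k}=-b_k$, an element of $\T_{c_j}$ acts by
\begin{equation}\label{bk}
 b_k\cdot\sum_df_d(E_h)E_{c_j}^{\,d}=\sum_df_d(-A^{2k})\,b_{k+d}.
\end{equation}
By the Verlinde formula, the vector of $\X$ is a non-zero multiple of
\begin{equation}\label{verlinde}
 \sum_{k=1}^{N-1}(-1)^{nk}\,\{-A^{2k}\}^{2-n}\;b_k^{\otimes n}.
\end{equation}

\subsection{Rational Function and Eichler Integral}

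On $\partial V_j$ we write
\[
 h=p_j\lambda_j+r_j\mu_j,\qquad c_j=s_j\lambda_j+r_j'\mu_j,\qquad
 r_j'p_j-s_jr_j=1,
\]
and we choose $\lambda_j$ so that $r_j$ is odd. Put
$y_j^a=A^{r_ja^2/p_j}v_a$ and $\OO_j=\K[y_j^{\pm1}]$. Then $\Sk(V_j)$ is
the odd part $\OO_j^-$ for the involution
$\iota\colon y_j\mapsto y_j^{-1}$. By eq.~\eqref{solid}, $E_h$ is
multiplication by $w=-y_j^{p_j}$, and $E_j=E_{c_j}$ acts as
\begin{equation}\label{Ej}
 E_j\,y_j^a=(-1)^{r_j'}A^{(2a+s_j)/p_j}\,y_j^{a+s_j}.
\end{equation}
We have $E_jw=A^2wE_j$ and $\iota E_j\iota=E_j^{-1}$.

Let $\Lambda=\K[w^{\pm1}]$ and
$\OO=\OO_1\otimes_\Lambda\dots\otimes_\Lambda\OO_n$. This is the group
algebra of the abelian group
\[
 \Gamma=\langle y_1,\dots,y_n\mid y_1^{p_1}=\dots=y_n^{p_n}\rangle .
\]
We grade $\Gamma$ by $|y_j|=1/p_j$, and we set $g=\prod_jy_j^{s_j}$. Then
$H_1(\M)=\Gamma/\langle g\rangle$, and $e=|g|$ is the Euler number up to
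sign. Reversing the orientation replaces $A$ by $A^{-1}$ and $e$ by
$-e$, so we assume $e\ge0$.

Define an automorphism $\sigma=(-1)^nE_1\otimes\dots\otimes E_n$ of the
vector space $\OO$. For $Y\in\Gamma$ it is
\[
 \sigma Y=\kappa\,A^{e+2|Y|}\,gY,\qquad \kappa=(-1)^{n+\sum_j r_j'}.
\]
It satisfies $\sigma w=A^2w\sigma$ and $\iota\sigma\iota=\sigma^{-1}$.

There is a character $\eta\colon\Gamma\to\{\pm1\}$ with
$\eta(g)=\kappa$. If all $p_j$ are odd, then $r_j'\equiv s_j+1 \bmod 2$,
and we take $\eta(y_j)=-1$ for all $j$. If some $p_i$ is even, then
$s_i$ is odd, and we take $\eta(y_i)=\kappa$ and $\eta(y_j)=1$ for
$j\ne i$. We define $\G\colon\OO\to\K[\Tors H_1(\M)]$ by
\[
 \G(Y)=\begin{cases}
 \eta(Y)\,A^{-|Y|^2/e}\,[Y]&\text{if } e>0,\\
 \eta(Y)\,[Y]&\text{if } e=0,\ |Y|=0,\\
 0&\text{if } e=0,\ |Y|\ne0 .
 \end{cases}
\]
This map is onto, it commutes with inversion, and
\begin{equation}\label{kerG}
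 \ker\G=(1-\sigma)\OO .
\end{equation}
Indeed $\G\sigma=\G$, and $\sigma$ permutes the lines $\K Y$
transitively in each coset of $\langle g\rangle$. When $e=0$, a power of
$\sigma$ is a scalar different from $1$ in each non-zero degree, so
$1-\sigma$ is invertible there.

Let $\F\subset\{w\}^{2-n}\OO$ be the span of the rational functions
\begin{equation}\label{F}
 F=\frac{\phi_1\cdots\phi_n}{\{w\}^{n-2}},\qquad \phi_j\in\OO_j^- .
\end{equation}
They satisfy $\iota F=F$, and $\F$ is a module over
$\Lambda^+=\K[w+w^{-1}]$. Put $\LL_j=\Lambda\OO_j^-$. Splitting
polynomials into even and odd parts gives
\begin{equation}\label{Lj}
 \LL_j=\OO_j^-+\{w\}\OO_j .
\end{equation}

\begin{lemma}\label{pi}
There is a linear surjection $\pi\colon\F\to\Sk(\M)$ which sends the
function~\eqref{F} to the skein $\phi_1\otimes\dots\otimes\phi_n$ in
$\bigcup_jV_j$.
\end{lemma}

\begin{proof}
These skeins span by Proposition~\ref{cyclic}. A fiber can be moved from
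$V_i$ to $V_j$, so they depend only on an element of
$\bigotimes_{\Lambda^+}\OO_j^-$. By eq.~\eqref{Lj}, the map
$\Lambda\otimes_{\Lambda^+}\OO_j^-\to\OO_j$ between free
$\Lambda$-modules of rank $p_j$ has torsion cokernel, so it is
injective. Hence $\bigotimes_{\Lambda^+}\OO_j^-$ embeds in $\OO$.
\end{proof}

Suppose $e>0$. We expand $\{w\}^{-1}=-w-w^3-\cdots$ to write $F\in\F$ as
$\sum_YF_YY$, and we define its \emph{Eichler integral} by
\begin{equation}\label{eichler}
 \widetilde\Phi_F=\sum_{Y\in\Gamma}F_Y\,\G(Y).
\end{equation}
In large degree the coefficients $F_Y$ are quasi-polynomial. So, with
$q=A^{-4}$, each component of $\widetilde\Phi_F$ is a $\K$-linear
combination of $1$ and of series $\sum_{m>0}m^k\psi(m)\,q^{cm^2}$ with
periodic $\psi$. For the empty link these are, up to normalization, the
series of Refs.~\cite{LZ,Hik}; see also Ref.~\cite{GPPV}.

\subsection{Poles and Lattice Points}

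The quotient $\OO/\{w\}\OO$ is the algebra of functions on
\[
 \Omega=\{(y_1,\dots,y_n): y_1^{p_1}=\dots=y_n^{p_n}=\pm1\}.
\]
The group $\{\pm1\}^n$ acts on $\Omega$ by inverting coordinates. Its
orbits correspond to the points $\vec\ell\in\mathcal{P}$ by
$y_j=\ee^{\pi\ii\ell_j/p_j}$, and the orbit of $\vec\ell$ has
$2^{m(\vec\ell)}$ elements. Near $y\in\Omega$ we use the local
coordinate $\xi\mapsto(y_j\ee^{\xi/p_j})_j$.

\begin{prop}\label{poles}
\begin{itemize}
\item[(a)] The sum of the expansions of $F\in\F$ at the points of an
orbit is $O(\xi^2)$. In particular $F$ has no pole where
$m(\vec\ell)=0$.
\item[(b)] The dimension of $\F/(\F\cap\OO)$ is the sum over $\vec\ell$
in eq.~\eqref{main}.
\end{itemize}
\end{prop}

\begin{proof}
Fix $y\in\Omega$, and let $I=\{j:y_j\ne\pm1\}$ and $m=|I|$. For
$\varepsilon=\pm1$ we have
\[
 \phi_j(y_j^{\varepsilon}\ee^{\xi/p_j})
 =\varepsilon\,\phi_j^{\mathrm{ev}}(\xi)+\phi_j^{\mathrm{odd}}(\xi),
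\]
where we take the even and odd parts in $\xi$ of
$\phi_j(y_j\ee^{\xi/p_j})$. For $j\notin I$ the even part is zero. Also
$\{w\}=\pm2\sinh\xi$, with the same sign on the whole orbit. So the
expansion of $F$, as a function of
$(\varepsilon_j)_{j\in I}$ and $\xi$, is a combination of the monomials
\begin{equation}\label{monomial}
 \xi^{|J|+2-m+2k}\prod_{j\in I\setminus J}\varepsilon_j,
 \qquad J\subset I,\ k\ge0 .
\end{equation}
Summing over the signs leaves only $J=I$, which proves (a).

By interpolation we can prescribe $\phi_j^{\mathrm{odd}}$, and
$\phi_j^{\mathrm{ev}}$ for $j\in I$, to any finite order. At the same
time we can make $\phi_j$ vanish to high order at the $2p_j$-th roots of
unity other than $y_j^{\pm1}$. Hence the monomials~\eqref{monomial} with
negative exponent, taken over all orbits, are a basis of the polar parts
of $\F$. For one orbit their number is $0$ if $m\le2$, and otherwise it
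is
\[
 \sum_{i=0}^{m-1}\binom mi\Bigl\lfloor\frac{m-1-i}2\Bigr\rfloor
 =1+\sum_{i=0}^{m}\binom mi\frac{m-1-i}2-2^{m-2}
 =(m-3)\,2^{m-2}+1. \qedhere
\]
\end{proof}

\section{Skein Module and Eichler Integrals}\label{sec:skein}

We can now describe all skein relations in $\M$.

\begin{theorem}\label{kernel}
The kernel of $\pi$ is $\F\cap(1-\sigma)\OO$. If $e>0$, then $\pi(F)=0$
if and only if $\widetilde\Phi_F=0$. Thus for $e>0$ the skein module is
isomorphic to the space of the Eichler integrals~\eqref{eichler}.
\end{theorem}

The proof needs a supply of relations. Let $\U\subset\OO$ consist of the
functions whose sum over each orbit in $\Omega$ is zero. Let
$\theta=\sigma\iota$, which is an involution.

\begin{lemma}\label{relation}
For $u\in\U\cap\theta\,\U$, both $(1+\iota)u$ and $(1+\iota)\theta u$
belong to $\F$, and they have the same image under $\pi$.
\end{lemma}

\begin{proof}
Fix $j$, and apply Lemma~\ref{planar} to $R=S$. Here $\gamma=\bar c_j$,
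the $\beta_i$ are the other $c_i$, and $f$ depends on one variable only.
We put $\phi_i\in\OO_i^-$ into each $V_i$. From
$E_{\pm c_i+kh}=(A^{\pm1}w)^kE_i^{\pm1}$ we get
\[
 (c_i)_1[f]\,\phi_i=(1-\iota)\bigl(f(Aw)E_i\phi_i\bigr),\qquad
 (\bar c_j)_1[f]\,\phi_j
 =(1-\iota)\bigl(f(A^{-1}w)E_j^{-1}\phi_j\bigr).
\]
So the left side of eq.~\eqref{merge} is a sum over the substitutions
$U_i=Aw^{\pm1}$. The product $\prod(A-A^{-1}U_iU_{i+1})$ vanishes unless
all signs agree, and it is $(-Aw\{w\})^{n-2}$ when they are all positive.
On the right side, $AZ^2-A^{-1}$ becomes $A^{-1}w\{w\}$. After division
by $\{w\}^{n-2}$, the two sides are $(1+\iota)u$ and $(1+\iota)u'$ with
\begin{align*}
 u&=(-Aw)^{n-2}f(Aw)\;\phi_j\prod_{i\ne j}E_i\phi_i,\\
 u'&=(A^{-1}w)^{n-2}f(A^{-1}w)\;(E_j^{-1}\phi_j)\prod_{i\ne j}\phi_i .
\end{align*}
We have $\sigma u'=u$, so $\iota u'=\theta u$. The assertion therefore
holds for all elements of
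$\J=\sum_j\LL_j\prod_{i\ne j}E_i\LL_i$. By symmetry it also holds on
$\theta\J$.

A function on $\Omega$ has zero orbit sums exactly when it is a sum of
functions each of which is odd in some coordinate. By eq.~\eqref{Lj}
this means that $\U=\sum_j\LL_j\prod_{i\ne j}\OO_i$. Since
$E_i\LL_i\supset\{A^2w\}\OO_i$, we obtain
\[
 \{A^2w\}^{n-1}\,\U\subset\J,\qquad
 \{w\}^{n-1}\,\theta\,\U\subset\theta\J,
\]
the second inclusion by applying $\theta$ to the first. The spaces $\U$
and $\theta\,\U$ are $\Lambda$-modules, and $\{w\}$ and $\{A^2w\}$ are
coprime. Hence $\U\cap\theta\,\U\subset\J+\theta\J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kernel}]
First let $F\in\F\cap(1-\sigma)\OO$, and write $F=(1-\sigma^{-1})u$. As
$\iota F=F$, we also have $F=(1-\sigma^{-1})(-\theta u)$. Averaging, we
may assume $\theta u=-u$, and then $F=(1+\iota)u$. The involution
$\iota$ preserves each orbit, so Proposition~\ref{poles}(a) gives
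$u\in\U$. Thus $u\in\U\cap\theta\,\U$. Lemma~\ref{relation} now gives
$\pi(F)=-\pi(F)$, so $\pi(F)=0$.

Conversely, Propositions~\ref{cyclic} and~\ref{filling} show that
$\ker\pi$ is spanned by the functions $F$ attached to
$X(\phi_1\otimes\dots\otimes\phi_n)$, where $X\in\T$ and
$\emptyset\cdot X=0$ in $\Sk(\X)$. Write
\[
 X=\sum_{\vec d\in\Z^n}
 f_{\vec d}\,\bigl(E_h^{(1)},\dots,E_h^{(n)}\bigr)\,
 E_1^{d_1}\cdots E_n^{d_n},
\]
and abbreviate $f_{\vec d}(w,\dots,w)$ to $f_{\vec d}(w)$. Then
\[
 F=\sum_{\vec d}u_{\vec d},\qquad
 u_{\vec d}=\frac{f_{\vec d}(w)}{\{w\}^{n-2}}\prod_jE_j^{d_j}\phi_j .
\]
For large $N$, the element $X$ annihilates the vector~\eqref{verlinde}.
Use eq.~\eqref{bk}, and take the coefficient of $\bigotimes_jb_{k+d_j}$
for $k$ outside a fixed distance from $0$ and $N$. With
$\vec1=(1,\dots,1)$ we get
\[
 \sum_{l\in\Z}(-1)^{nl}\,
 \frac{f_{\vec d+l\vec1}(A^{-2l}w)}{\{A^{-2l}w\}^{n-2}}=0
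 \qquad\text{at } w=-A^{2k}.
\]
The number of such $k$ tends to infinity with $N$. So this equation
holds identically in $w$ for all large $N$, and hence identically in $w$
and $A$. It says that $\sum_l\sigma^{-l}u_{\vec d+l\vec1}=0$. Therefore
$F=(1-\sigma)u$, where $u$ is a rational function with poles only over
$w\in\pm A^{2\Z}$.

The map $\sigma$ moves a pole over $w_0$ to a pole over $A^{-2}w_0$.
Suppose that $u$ has a pole over $A^{2\Z}$. Looking at the first and the
last such pole, we see that $(1-\sigma)u$ has poles over two different
points of $A^{2\Z}$. The same holds for $-A^{2\Z}$. But $F$ has poles
only over $w=\pm1$. Thus $u\in\OO$, which proves the first statement.

Finally let $e>0$. If $F\in\OO$, then $\widetilde\Phi_F=\G(F)$, and
eq.~\eqref{kerG} applies. If $F\notin\OO$, then infinitely many $F_Y$
are non-zero in some coset of $\langle g\rangle$. After clearing
denominators, they are all combinations of a fixed finite set of powers
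of $A$. The gaps between the exponents $|Y|^2/e$ in a coset tend to
infinity, so $\widetilde\Phi_F\ne0$.
\end{proof}

\begin{theorem}\label{dimension}
Eq.~\eqref{main} holds for every closed oriented Seifert manifold with
base $S^2$.
\end{theorem}

\begin{proof}
By Theorem~\ref{kernel} and eq.~\eqref{kerG},
\[
 \dim\Sk(\M)=\dim\F/(\F\cap\OO)+\dim\G(\F\cap\OO).
\]
The first term is given by Proposition~\ref{poles}(b). We show that
$\G(\F\cap\OO)$ is the whole inversion-invariant part of
$\K[\Tors H_1(\M)]$. It is contained in that part because $\iota F=F$.

Eq.~\eqref{Lj} gives $\Lambda\F\supset\{w\}^2\OO$. Applying $1+\iota$,
we get $\F\supset(1+\iota)\{w\}^2\OO$. Since $\G\sigma=\G$, the ideals
$\{w\}^2\OO$ and $\{A^2w\}^2\OO$ have the same image under $\G$. Their
sum is $\OO$, so this image is all of $\K[\Tors H_1(\M)]$. The claim
follows.
\end{proof}

\section{Nearly Modular Property and the WRT Invariant}\label{sec:wrt}

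Now let $\M=\Sigma(p_1,\dots,p_n)$ be a homology sphere. The $p_j$ are
pairwise coprime, $e=1/P$, and $\Gamma$ is generated by $g$, with
$y_j=g^{P/p_j}$. We put $z=\kappa g$ and $t=A^{1/P}$. Then $F\in\F$ is a
rational function of $z$, whose poles in $\mathbb{C}^*$ are $2P$-th
roots of unity. If $F=\sum_mF_mz^m$ is its expansion at $z=0$, then
$\widetilde\Phi_F=\sum_mF_m\,t^{-m^2}$. At $t=\ee^{\pi\ii/2PN}$ we set
\[
 S_N(F)=\sum_{\substack{x\bmod 2PN\\ N\nmid x}}t^{x^2}F(t^{2x}).
\]
For the empty link, the next two propositions go back to
Refs.~\cite{LR,LZ,Hik}.

\begin{prop}\label{limit}
For large $N$ we have $Z_N(\pi(F))=C_N\,S_N(F)$, where $C_N\ne0$ does
not depend on $F$. Moreover
\begin{equation}\label{abel}
 S_N(F)=\ee^{\pi\ii/4}\sqrt{2PN}\;
 \lim_{\epsilon\searrow0}\sum_mF_m\,t^{-m^2}\ee^{-m\epsilon}.
\end{equation}
\end{prop}

\begin{proof}
For $\phi\in\OO_j$ define
\[
 L_{j,k}(\phi)=\sum_{\substack{x\bmod 2Np_j\\ x\equiv k\bmod 2N}}
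 (-1)^{r_j'x}A^{s_jx^2/p_j}\,\phi(A^{2x/p_j}).
\]
Then $L_{j,k}E_h=-A^{2k}L_{j,k}$ and $L_{j,k}\,\iota=L_{j,-k}$, and
eq.~\eqref{Ej} gives $L_{j,k}E_j=L_{j,k+1}$. In $L_{j,k}(v_a)$ the
exponent of $A$ is $(s_jx^2+2xa-r_ja^2)/p_j$. The substitution
$(a,x)\mapsto(a+2N,x+2Nr_j)$ changes it by $4Nr_j'(x+Nr_j)$. So
$L_{j,k}(v_{a+2N})=L_{j,k}(v_a)$, and $L_{j,k}$ is a functional on the
space of the torus.

By eq.~\eqref{bk}, the map $b_k\mapsto L_{j,k}$ commutes with the curves
$h$ and $c_j$. It is diagonal because $h$ has simple eigenvalues, and it
is then a scalar because $c_j$ connects consecutive $b_k$. The scalar is
not zero, since $L_{j,1}$ evaluates at distinct points, no two of which
are inverse.

We may therefore replace $b_k$ by $L_{j,k}$ in eq.~\eqref{verlinde}. By
the Chinese remainder theorem and $\sum_js_j/p_j=1/P$, the invariant is
a non-zero multiple of $\sum_x\kappa^xt^{x^2}F|_{g=t^{2x}}$. Here $x$
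runs over the residues modulo $2PN$ with $N\nmid x$; we have used
$\iota F=F$ to double the range. This is $S_N(F)$ if $\kappa=1$. If
$\kappa=-1$, we shift $x$ by $PN$.

The quadratic Gauss sum gives
\[
 \ee^{\pi\ii/4}\sqrt{2PN}\,\sum_mF_m\,t^{-m^2}\ee^{-m\epsilon}
 =\sum_{x\bmod 2PN}t^{x^2}F(t^{2x}\ee^{-\epsilon}).
\]
The terms with $x=bN$ correspond to the points $z=\ee^{\pi\ii b/P}$ of
$\Omega$. Inverting $y_j$ replaces $b$ by $b'$ with $2p_j\mid b'+b$ and
$(2P/p_j)\mid b'-b$. So the phase $\ee^{\pi\ii Nb^2/2P}$ is constant on
orbits. By Proposition~\ref{poles}(a), these terms have total
$O(\epsilon^2)$.
\end{proof}

We clear denominators, so that the coefficients of $F$ are finite sums
of powers of $A$. For complex $\nu$ we put $A^x=\ee^{\pi\ii x/2\nu}$ in
these coefficients, and we define
\[
 I(\nu)=\int_{\ee^{\ii\vartheta}\mathbb{R}}
 \ee^{\pi\ii\nu y^2/2P}\,F(\ee^{\pi\ii y/P})\,\mathrm{d}y,
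 \qquad 0<\vartheta<\pi,\quad 0<\arg\nu+2\vartheta<\pi .
\]
The function $F(\ee^{\pi\ii y/P})$ is even and regular at $y=0$. Its
poles are integers, and it grows at most exponentially on these lines.
Rotating the line shows that $I$ is holomorphic for
$-2\pi<\arg\nu<\pi$, and bounded for $\operatorname{Re}\nu\ge1$,
$|\arg\nu|<\pi/2$. The nearly modular property takes the following form.

\begin{prop}\label{modular}
We have
\[
 S_N(F)=N\,I(N)-\sum_{b=0}^{2P-1}\ee^{\pi\ii Nb^2/2P}\,R_b(N),
\]
where each $R_b$ is a convergent Laurent series in $1/N$.
\end{prop}

\begin{proof}
The function $\Psi(x)=\ee^{\pi\ii x^2/2PN}F(\ee^{\pi\ii x/PN})$
satisfies $\Psi(x+2PN)=\ee^{2\pi\ii x}\Psi(x)$. Integrate
$\Psi(x)/(\ee^{2\pi\ii x}-1)$ around the strip between
$C=-\frac12+\ee^{\pi\ii/4}\mathbb{R}$ and $C+2PN$. The two sides combine
to $\int_C\Psi\,\mathrm{d}x=N\,I(N)$. The poles with $N\nmid x$ give
$S_N(F)$. The pole at $x=bN$ gives $\ee^{\pi\ii Nb^2/2P}$ times
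\[
 R_b(N)=2\pi\ii\,\Res_{v=0}
 \frac{\ee^{\pi\ii(bv/P+v^2/2PN)}\,F(\ee^{\pi\ii(b+v/N)/P})}
 {\ee^{2\pi\ii v}-1}.
\]
This is a Laurent polynomial in $N$ whose coefficients are entire
functions of $1/N$.
\end{proof}

\begin{theorem}\label{injective}
Let $\M$ be a Seifert homology sphere and $X\in\Sk(\M)$. If $Z_N(X)=0$
for all large $N$ in some arithmetic progression, then $X=0$.
\end{theorem}

\begin{proof}
Write $X=\pi(F)$ and clear denominators. Pass to a progression on which
$N \bmod 4P$ is constant. By Propositions~\ref{limit} and~\ref{modular},
$N\,I(N)$ equals a convergent Laurent series in $1/N$ on this
progression. On the other hand, Laplace's method gives
$N\,I(N)\sim\sum_{k\ge0}a_kN^{1/2-k}$, which has no integral powers. So
the Laurent series is zero, and $I$ vanishes on the progression. A
bounded holomorphic function on a half plane with these zeros is
identically zero, so $I\equiv0$.

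Let $\nu=\ii T$ with $T>0$. We can take either
$(\arg\nu,\vartheta)=(\pi/2,\pi/8)$ or
$(\arg\nu,\vartheta)=(-3\pi/2,7\pi/8)$. As the integrand is even, its
integrals along both rays $\ee^{\pm\pi\ii/8}\mathbb{R}_{\ge0}$ vanish.
Their difference is a sum of residues, and we obtain
\begin{equation}\label{dual}
 \sum_{b\ge1}\ee^{-\pi Tb^2/2P}\rho_b(T)=0,\qquad
 \rho_b(T)=\Res_{v=0}\ee^{-\pi T(2bv+v^2)/2P}F(\ee^{\pi\ii(b+v)/P}).
\end{equation}
Each $\rho_b$ is meromorphic at $T=\infty$, and $\rho_b(T)=O((bT)^n)$
uniformly for $b,T\ge1$. The first non-zero $\rho_b$ would dominate the
sum as $T\to\infty$. So all $\rho_b$ vanish identically.

Suppose that $F$ has a pole of order $k\ge1$ at $\ee^{\pi\ii b_0/P}$.
For $b\equiv b_0 \bmod 2P$ and generic $T$, the residue $\rho_b(T)$ is
then a polynomial in $b$ of degree exactly $k-1$. This is a
contradiction, so $F\in\OO$.

Now eq.~\eqref{abel} shows that $\G(F)$, which is a finite sum of powers
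of $A$, vanishes at $A=\ee^{\pi\ii/2N}$ for infinitely many $N$. Hence
$\G(F)=0$, and $X=0$ by Theorem~\ref{kernel}.
\end{proof}

\section{Examples}\label{sec:ex}

Table~\ref{tab} gives some values of eq.~\eqref{main}. The first three
rows agree with the computations in Refs.~\cite{GH}, \cite{Kin}
and~\cite{DKS} respectively.

\begin{table}[htbp]
\[
\begin{array}{c||c|ccc|c}
 \M & \#(\Tors H_1/\pm1) & m=3 & m=4 & m=5 & \dim\Sk(\M)\\ \hline\hline
 S^3/Q_8 & 4 & 1 & 0 & 0 & 5\\
 (2,2,2,2),\ e=0 & 4 & 0 & 1 & 0 & 9\\
 \Sigma(2,3,5) & 1 & 2 & 0 & 0 & 3\\
 \Sigma(2,3,5,7) & 1 & 23 & 6 & 0 & 54\\
 \Sigma(3,4,5,7) & 1 & 45 & 18 & 0 & 136\\
 \Sigma(2,3,5,7,11) & 1 & 163 & 121 & 30 & 1279
\end{array}
\]
\caption{Numbers of lattice points with $m(\vec\ell)=3,4,5$. They enter
the dimension with the weights $1$, $5$ and $17$.}
\label{tab}
\end{table}

\subsection{$\Sigma(2,3,5,7)$}

The six points with $m=4$ correspond to the six components of the vector
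modular form in Ref.~\cite{Hik}. By eq.~\eqref{monomial}, each of them
carries one double pole and four simple poles. The double pole gives an
Eichler integral of a theta series of weight $1/2$, and the simple poles
give Eichler integrals of theta series of weight $3/2$. Each of the 23
points with $m=3$ gives one more of the latter kind. Together with the
constant function we obtain $6\cdot5+23+1=54$.

\subsection{$\Sigma(3,4,5,7)$}

There are 18 points with $m=4$. Hikami found that only 17 of them appear
in the leading asymptotics of the WRT invariant, because one Bernoulli
sum vanishes. All 18 contribute to the skein module. This is the reason
why the proof of Theorem~\ref{injective} uses the integral $I$ and the
infinite sum~\eqref{dual}, rather than the finite sum in
Proposition~\ref{modular}.

\section{Discussions}\label{sec:dis}

We have computed the skein module of every Seifert manifold with base
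$S^2$. It is spanned by the colored cores of the solid tori $V_j$. A
skein is determined by the polar part of its rational function, together
with one scalar for each element of $\Tors H_1/\pm1$.

For a homology sphere, the lattice points with $m\ge3$ label the
components of the variety of irreducible $SL(2,\mathbb{C})$ characters.
Such a component is diffeomorphic to a moduli space of parabolic Higgs
bundles of complex dimension $2m-6$. Its Betti numbers are computed in
Ref.~\cite{BY}, and the middle one is $(m-3)2^{m-2}+1$. The group
$HP^0(\M)$ of Ref.~\cite{AM} is the sum of these middle cohomology
groups. With these results, Theorem~\ref{dimension} reads
\[
 \dim\Sk(\M)=1+\operatorname{rank}HP^0(\M),
\]
where the extra $1$ accounts for the trivial connection. This is the
dimension expected from Refs.~\cite{GJS,GS}. The comparison was not used
in our proofs, and we have not constructed a natural map between the two
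spaces.

We have not treated other base surfaces. In positive genus the proof of
Proposition~\ref{cyclic} does not remove non-separating curves, and
Ref.~\cite{DW} shows that such curves give further generators.

\end{document}
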